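# Attractor dimension and subsystem thermalization of open Tavis-Cummings arrays

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the steady state of the open Tavis-Cummings dimer, and of any finite array of such cavities, at large spin $S$. Numerical work at $S=2$ found subsystem thermalization in both regular and chaotic regimes. We prove how much of this survives the classical limit, with no photon cutoff and no hyperbolicity assumption. The entropy of the steady state and of every subsystem is asymptotically at most $(D/2)\ln S$, where $D$ is the Kaplan-Yorke dimension of the classical limit. A complementary lower bound fixes it at $\frac12\ln S$ on a superradiant ring and at $\ln S$ on an oscillatory torus. A single photon mode or spin therefore has the thermal entropy, to leading order, as soon as its intensity varies in time, whereas a whole cavity requires $D\ge4$. The reduced states themselves do not thermalize. If the photon number is macroscopic, every subsystem containing a photon mode stays at a finite trace distance from its Gibbs counterpart. For an ergodic limit, this distance tends to one whenever $D$ is below the phase-space dimension of the subsystem.

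---

*Introduction:* Chaos underlies the thermalization of isolated quantum systems, but its role in open systems is less clear. The proposed link between chaotic attractors and Liouvillian level repulsion [2] can fail [3] and is still being reformulated [4], which has drawn attention to the steady state. For large, weakly damped systems, local thermal behavior has been argued from the eigenstate thermalization hypothesis [5].

Mondal, Kolovsky and Sinha [1] studied two coupled Tavis-Cummings cavities with photon loss and incoherent pumping. At $S=2$, they found that the reduced states of a cavity, of its photons and of its atoms are close to those of a Gibbs state, even outside the chaotic regime. The total entropy, however, is not thermal. Later numerical work used the steady-state entropy to diagnose chaos [6] and related its logarithmic growth with particle number to an effective dimension of the Husimi function [7]. Classically, Lyapunov exponents bound the dimension of an attractor [8–10], and Ruelle has discussed heuristically an entropy built from this dimension and the Planck cell [11].

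In this work, we prove a quantum Kaplan-Yorke inequality for the steady state, together with a lower bound that meets it in the regular phases. We use them to separate two notions of subsystem thermalization. Agreement of entropies can hold without chaos, as Ref. [1] suggests, while agreement of states fails even with chaos. Complete proofs are given in the supplementary material (SM).

*Model and semiclassical analysis:* We take $M$ cavities, each with one photon mode and a collective spin $S$,

$$
\hat{\mathcal H}=\sum_{ij}h_{ij}\hat a_i^\dagger\hat a_j+\sum_i\Big[\omega_0\hat S_{zi}+\frac{\lambda}{\sqrt{2S}}\big(\hat a_i^\dagger\hat S_i^-+\hat a_i\hat S_i^+\big)\Big],\tag{1}
$$

where $h$ is any real symmetric matrix and $\lambda\neq0$. The dimer of Ref. [1] has $M=2$, $h_{ii}=\omega$ and $h_{\rm LR}=-J$. The Hamiltonian conserves $\hat{\mathcal N}=\hat n+\sum_i(S+\hat S_{zi})$, where $\hat n=\sum_i\hat a_i^\dagger\hat a_i$. The master equation is

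$$
\dot{\hat\rho}=\mathcal L\hat\rho=-i[\hat{\mathcal H},\hat\rho]+\sum_i\Big(\kappa\mathcal D[\hat a_i]+\frac{\gamma_\uparrow}{S}\mathcal D[\hat S_i^+]+\frac{\gamma_\downarrow}{S}\mathcal D[\hat S_i^-]\Big),\tag{2}
$$

with $\mathcal D[\hat L]=\hat L\hat\rho\hat L^\dagger-\frac12\{\hat L^\dagger\hat L,\hat\rho\}$, $\kappa,\gamma_\uparrow>0$ and $\gamma_\downarrow\ge0$. We write $\hat\rho_{\rm ss}$ for any stationary state that commutes with $\hat{\mathcal N}$. One always exists, and a unique steady state is necessarily of this kind.

The scaled variables $\alpha_i=a_i/\sqrt S$ and $\vec s_i=\vec S_i/S$ define a point $x$ of a $4M$-dimensional phase space. With $f_c=\gamma_\uparrow-\gamma_\downarrow$, the mean-field equations $\dot x=F(x)$ are [1]

$$
\begin{aligned}
\dot\alpha_i&=-\tfrac\kappa2\alpha_i-i\textstyle\sum_jh_{ij}\alpha_j-\tfrac{i\lambda}{\sqrt2}s_i^-,\\
\dot s_i^+&=i\omega_0s_i^+-i\sqrt2\,\lambda s_{zi}\alpha_i^*-f_cs_{zi}s_i^+,\\
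\dot s_{zi}&=-\tfrac{i\lambda}{\sqrt2}(\alpha_is_i^+-\alpha_i^*s_i^-)+f_c(1-s_{zi}^2).
\end{aligned}\tag{3}
$$

Let $Q_S$ be the Husimi probability measure of $\hat\rho_{\rm ss}$. We show in SM I that every sequence $S\to\infty$ has a subsequence along which $Q_S$ converges weakly to a compactly supported invariant measure $\nu$ of Eq. (3). All limits below are taken along such a subsequence, with the other parameters fixed. We call the limit *bright* if $\lim\langle\hat n\rangle/S>0$, as reported in Ref. [1] for the superradiant, oscillatory and chaotic phases.

From the Lyapunov exponents $\Lambda_1(x)\ge\dots\ge\Lambda_{4M}(x)$ we define

$$
D=\inf_{\eta>0}\int D_\eta\,d\nu,\qquad D_\eta(x)=\sum_j\max\Big(0,\,1+\frac{\Lambda_j(x)}{\eta}\Big).\tag{4}
$$

If the exponents are constant $\nu$-almost everywhere, as for ergodic $\nu$, this is the Kaplan-Yorke dimension

$$
D=k+\frac{\Lambda_1+\dots+\Lambda_k}{|\Lambda_{k+1}|}.\tag{5}
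$$

Here $k$ is the largest index for which the numerator is nonnegative, and $D=4M$ if $k=4M$.

*Quantum steady state:* A subsystem $A$ is any nonempty collection of photon modes and spins, including the whole array. Its phase-space dimension $d_A$ is twice the number of its members. Its von Neumann entropy in the steady state is $\mathcal S_A$.

**Theorem 1.** For all parameters and every subsystem,

$$
\limsup_{S\to\infty}\frac{\mathcal S_A}{\ln S}\le\frac12\min(D,d_A).\tag{6}
$$

This does not follow from the classical bound on the dimension of $\nu$ [10]. Weak convergence controls only fixed length scales, while the entropy counts cells of size $S^{-1/2}$. The proof follows the Husimi measure through all the scales in between.

If there is no positive exponent, $D$ is the mean number of zero exponents. An entropy coefficient above half this number therefore certifies chaos. This gives a rigorous, one-sided form of the diagnostic of Ref. [6].

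**Theorem 2.** Let $z$ be one of the amplitudes $\alpha_i$ or $s_i^+$. Put $p=\nu(z\ne0)$, and let $q$ be the $\nu$-weight of the trajectories along which $|z|$ is not constant. For every subsystem containing this mode or spin,

$$
\liminf_{S\to\infty}\frac{\mathcal S_A}{\ln S}\ge\frac{p+q}{2}.\tag{7}
$$

The main ingredient is an exact bound on the coherence of the steady state. Summing over the jump operators $\hat L$ of Eq. (2), with their rates included,

$$
\sum_{\hat L}\big\|[\hat L,\sqrt{\hat\rho_{\rm ss}}\,]\big\|_2^2\le M\kappa+\frac{2f_c}{S}\sum_i\langle\hat S_{zi}\rangle\equiv\Gamma_S.\tag{8}
$$

The left side is a Wigner-Yanase skew information [12], and the inequality is in the spirit of the entropy balance of Ref. [13].

We now apply the theorems to the phases identified in Ref. [1].

**Superradiant phase (SR):** If $\nu$ lies on the stable ring, one exponent vanishes and the rest are negative. Then $D=1$ and $p=1$, so every subsystem has $\mathcal S_A/\ln S\to\frac12$.

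**Oscillatory phase (OP):** If $\nu$ lies on the stable two-torus formed by the intensity oscillation and the U(1) phase, then $D=2$ and $p=q=1$. Every subsystem has $\mathcal S_A/\ln S\to1$.

**Chaotic dynamics:** If the intensities vary along almost every trajectory, then $p=q=1$. Each photon mode and each spin has $\mathcal S_A/\ln S\to1$, however complicated the attractor is.

*Subsystem thermalization:* Following Ref. [1], we compare $\hat\rho_{\rm ss}$ with the state $\hat\rho^{\rm th}\propto e^{-\beta(\hat{\mathcal H}-\mu\hat{\mathcal N})}$ that has the same $\langle\hat{\mathcal H}\rangle$ and $\langle\hat{\mathcal N}\rangle$. We treat $\beta$ and $\beta\mu$ as independent real parameters. The trace distance between the reduced states is $\mathcal T_A=\frac12\|\hat\rho_A^{\rm ss}-\hat\rho_A^{\rm th}\|_1$.

**Theorem 3.** Suppose the limit is bright. Then $\hat\rho^{\rm th}$ exists for large $S$, and the following hold.

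(i) $|\beta|+|\beta\mu|=O(1/S)$, and $\mathcal S_A^{\rm th}=\frac{d_A}{2}\ln S+O(1)$ for every $A$.

(ii) $\liminf\mathcal T_A>0$ whenever the marginal of $\nu$ on $A$ vanishes on a nonempty open set. This is always the case if $A$ contains a photon mode.

(iii) If the exponents are constant almost everywhere and $D<d_A$, then $\mathcal T_A\to1$.

By (i), the effective temperature grows in magnitude at least linearly with $S$ in every bright phase. A large temperature is therefore not by itself a sign of chaos. The table collects the asymptotic values of $\mathcal S_A/\ln S$ for the dimer.

| State | Photon mode or spin | One cavity | Dimer |
|---|---|---|---|
| SR | $1/2$ | $1/2$ | $1/2$ |
| OP | $1$ | $1$ | $1$ |
| Chaotic | $1$ | between $1$ and $\min(2,D/2)$ | between $1$ and $D/2$ |
| Gibbs | $1$ | $2$ | $4$ |

The photon and spin entropies are thermal to leading order already in the OP, so this part of the observation of Ref. [1] survives. A whole cavity can have the thermal entropy only if $D\ge4$, which requires chaos or at least four neutral directions. In the SR phase and the OP its trace distance tends to one, so the agreement seen there at $S=2$ is a finite-size effect. By (ii), chaos does not restore thermalization of the photon state or the cavity state.

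The deficit of the total entropy can be bounded using the atomic inversion. The rate $\Gamma=\lim\Gamma_S\ge0$ equals $-\int\nabla\cdot F\,d\nu=-\int\sum_j\Lambda_j\,d\nu$. Take for $\eta$ in Eq. (4) any positive bound $\Lambda_*$ on the $|\Lambda_j|$. This gives $D\le4M-\Gamma/\Lambda_*$, and hence, in a bright limit,

$$
\liminf_{S\to\infty}\frac{\mathcal S^{\rm th}_{\rm tot}-\mathcal S_{\rm tot}}{\ln S}\ge\frac{\Gamma}{2\Lambda_*}.\tag{9}
$$

For the symmetric dimer, $\Gamma=2\kappa+4f_c\langle s_z\rangle$.

Finally, no other choice of temperature makes the cavity states thermal. Let $\bar n=\langle\hat n\rangle/M$, and let $\mathcal T_i$ be the trace distance for cavity $i$. For every $S$ and every Gibbs state, matched or not,

$$
\max_i\mathcal T_i\ge\frac{2\kappa^2S\,\bar n^2}{\lambda^2(2S+1)^2(2\bar n+1)}>0.\tag{10}
$$

This bound needs no assumption on the classical limit, and it stays finite as $S\to\infty$ in a bright phase. It is small for $\kappa\ll|\lambda|$, consistent with the numerical results of Ref. [1].

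*Conclusion:* The steady-state entropy of an open Tavis-Cummings array is controlled by the dimension of its classical limit. Single modes and spins acquire the thermal entropy through any persistent variation of their intensity, while larger subsystems need an attractor of correspondingly high dimension. The reduced states of the photons and cavities remain distinguishable from Gibbs states in every bright phase. Cavity and circuit QED experiments could test this through the photon-number distribution as the number of atoms is increased.

The theorems hold for whichever measure $\nu$ the quantum dynamics selects. We do not prove which one is selected at given parameters, so the rows of the table take that identification as input. We also leave open whether Eq. (6) is an equality in the chaotic phase, and we do not address spectral statistics.

---

# SUPPLEMENTARY MATERIAL

We write $\rho=\hat\rho_{\rm ss}$, $Q=Q_S$ and $|\alpha|^2=\sum_i|\alpha_i|^2$, and drop hats where no confusion arises. Positive constants $C,c$ do not depend on $S$ and may change from line to line. Distances are Euclidean in $\mathbb R^{5M}\supset(\mathbb C\times\mathbb S^2)^M$.

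Let $\Pi_x=|x\rangle\langle x|$ project on the product coherent state with $a_i|x\rangle=\sqrt S\alpha_i|x\rangle$ and spin directions $\vec s_i$. Define

$$
dm=\prod_i\frac{S\,d^2\alpha_i}{\pi}\,\frac{(2S+1)\,d\Omega_i}{4\pi},\qquad {\rm Op}(g)=\int g(x)\,\Pi_x\,dm .
$$

Then ${\rm Op}(1)=1$, $dQ=\langle x|\rho|x\rangle\,dm$ and ${\rm Tr}[\rho\,{\rm Op}(g)]=\int g\,dQ$. The same definitions apply to a subsystem, with measure $m_A$. We put $H_{\rm cl}=\langle x|\mathcal H|x\rangle/S$ and $N_{\rm cl}=\langle x|\mathcal N|x\rangle/S$. Both are independent of $S$.

## I. Classical analysis

**Photon tails.** Let $w_k$ be the steady-state probability of $\mathcal N=k$. Stationarity equates the probability flux from $k$ to $k+1$ with the reverse flux. Since $S^-S^+\le(S+\frac12)^2\le4S^2$ and $\hat n\ge\mathcal N-2MS$,

$$
\kappa\,(k+1-2MS)\,w_{k+1}\le4M\gamma_\uparrow S\,w_k .
$$

Thus $w_{k+1}\le w_k/2$ for $k\ge(2M+8M\gamma_\uparrow/\kappa)S$, and $\langle(3/2)^{\mathcal N}\rangle\le e^{CS}$.

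The same estimate holds for the finite-dimensional models in which the pump is switched off at a maximal value of $\mathcal N$. Their U(1)-symmetric stationary states therefore have a limit point, which solves Eq. (2) block by block. This proves existence. The exponential tail also justifies ${\rm Tr}(\rho\,\mathcal L^\dagger Y)=0$ for every $Y$ whose blocks grow at most polynomially in $k$.

For a Fock state with $n$ photons in total, $S|\alpha|^2$ has a Gamma distribution of shape $n+M$. Hence

$$
\int e^{S|\alpha|^2/3}dQ=\langle(3/2)^{\hat n+M}\rangle\le e^{CS}.
$$

All moments of $|\alpha|$ are therefore bounded uniformly in $S$. For large fixed $R$, the compact set $K=\{N_{\rm cl}\le R\}$ satisfies $Q(K^c)\le Ce^{-cS}$, so weak limits $\nu$ exist and are supported in $K$.

Equation (3) gives $\dot N_{\rm cl}\le-\kappa(N_{\rm cl}-2M)+M|f_c|$. We take $R$ large enough that $K$ and $K'=\{N_{\rm cl}\le R+1\}$ are forward invariant under the classical flow $\varphi_t$. We also fix a smooth cutoff $0\le\chi\le1$, supported in $K'$ and equal to one near $K$.

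**Exact equation for the Husimi measure.** As in the Dicke model [14], the evolution of the Husimi function is of second order. With $\hat\alpha=\hat a/\sqrt S$, $\hat{\vec s}=\hat{\vec S}/S$ and $\nabla$ the gradient on the sphere,

$$
\hat\alpha\,\Pi=\alpha\Pi,\qquad\Pi\,\hat\alpha=(\alpha+S^{-1}\partial_{\alpha^*})\Pi,\qquad\hat{\vec s}\,\Pi=\Big[\vec s+\frac{\nabla+i\,\vec s\times\nabla}{2S}\Big]\Pi .
$$

The spin identity follows for $S=\frac12$ from $\Pi=(1+\vec s\cdot\vec\sigma)/2$, and for general $S$ from the product rule on $2S$ copies.

Let $\hat B$ be $\hat\alpha_i$, $\hat\alpha_i^\dagger$ or a component of $\hat{\vec s}_i$, and let $g$ be smooth with compact support. Integrating these identities and their adjoints by parts gives

$$
\hat B\,{\rm Op}(g)={\rm Op}(Bg+S^{-1}P_Bg),\qquad[\hat B,{\rm Op}(g)]=\frac iS\,{\rm Op}(\{B,g\}),\tag{S1}
$$

and a similar rule for right multiplication. Here $P_B$ is a first-order differential operator independent of $S$. The Poisson brackets are $\{\alpha,\alpha^*\}=-i$ and $\{s_a,s_b\}=\epsilon_{abc}s_c$.

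Now write

$$
\mathcal L^\dagger Y=i[\mathcal H,Y]+\tfrac12\sum_L\big(L^\dagger[Y,L]+[L^\dagger,Y]L\big).
$$

Each term is $S$ times one commutator and at most one multiplication of the form (S1). Therefore

$$
\mathcal L^\dagger{\rm Op}(g)={\rm Op}(F\cdot\nabla g+S^{-1}P_2g),
$$

where $P_2$ is a second-order operator with smooth coefficients independent of $S$, and

$$
F\cdot\nabla g=\{g,H_{\rm cl}\}+\frac i2\sum_l\big(l^*\{g,l\}+\{l^*,g\}\,l\big).
$$

The sum runs over $l=\sqrt\kappa\,\alpha_i$, $\sqrt{\gamma_\uparrow}\,s_i^+$ and $\sqrt{\gamma_\downarrow}\,s_i^-$. Inserting the coordinates for $g$ reproduces Eq. (3). Stationarity then gives, for $g$ supported in $K'$,

$$
\Big|\int F\cdot\nabla g\,dQ\Big|\le\frac CS\,\|g\|_{C^2}.\tag{S2}
$$

**Approximate invariance.** The following is a stationary, dissipative counterpart of the Wasserstein form of Egorov's theorem [15].

*Lemma.* For each $\tau>0$ there is a Markov chain $x_0,x_1,\dots$ in $K$ such that every $x_k$ has law $\tilde Q=Q(\cdot\,|K)$ and

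$$
\mathbb E\,|x_{k+1}-\varphi_\tau(x_k)|\le C_\tau S^{-1/2}.\tag{S3}
$$

*Proof.* Let $g$ be 1-Lipschitz with $g(0)=0$, and let $g_r$ be its mollification at scale $r=S^{-1/2}$. Then $|g-g_r|\le r$, and $\|g_r\|_{C^2}\le C/r$ on $K'$. Apply (S2) to $\chi\,(g_r\circ\varphi_t)$. Since $\nabla\chi$ vanishes on $K$,

$$
\Big|\frac d{dt}\int\chi\,(g_r\circ\varphi_t)\,dQ\Big|\le C_\tau S^{-1/2}\qquad(0\le t\le\tau).
$$

Hence $|\int(g\circ\varphi_\tau-g)\,d\tilde Q|\le C_\tau S^{-1/2}$ for all such $g$.

By Kantorovich-Rubinstein duality [16], the supremum of this quantity over $g$ is the least mean distance among couplings of $\tilde Q$ with its image under $\varphi_\tau$. Applying $\varphi_\tau$ and then an optimal coupling defines the transition kernel. ∎

Letting $S\to\infty$ shows that $\nu$ is invariant.

**Equivalence of Eqs. (4) and (5).** For $k<4M$, the choice $\eta=|\Lambda_{k+1}|$ gives the value (5). Conversely, take weights $\theta_j=1$ for $j\le k$, $\theta_{k+1}=\sum_{j\le k}\Lambda_j/|\Lambda_{k+1}|$, and zero otherwise. They lie in $[0,1]$ and satisfy $\sum_j\theta_j\Lambda_j=0$, so $D_\eta\ge\sum_j\theta_j$ for every $\eta$. For $k=4M$, we have $D_\eta\ge4M$, with equality in the limit $\eta\to\infty$.

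## II. Steady-state entropy

### Proof of Theorem 1

We use the ellipsoid covering of Refs. [9,10], applied to the chain (S3) and stopped just above the Planck scale.

*Step 1: covering.* Fix $\eta,\tau>0$ and $0<\delta<\frac12$. Let $\sigma_j(x)$ be the $4M$ singular values of the derivative $d\varphi_\tau(x)$. Define the continuous function

$$
G(x)=c_M+\sum_j\max\{0,\ \eta\tau+\ln\sigma_j(x)\},
$$

where the constant $c_M>0$ depends only on $M$ and is fixed below. Oseledets' theorem [17] states that $\tau^{-1}\ln\sigma_j\to\Lambda_j$ for $\nu$-almost every $x$. Also $\sigma_j\le e^{C\tau}$ on $K$. Thus

$$
\frac{G}{\eta\tau}\to D_\eta\quad\text{in }L^1(\nu)\quad(\tau\to\infty).\tag{S4}
$$

Consider cubic grids in $\mathbb R^{5M}$ of side $r_k=r_0e^{-k\eta\tau}$, and keep only the cubes that meet $K$. For a cube of generation $k$, let $\xi$ minimize $G$ on the part of $K$ in its closure.

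By Taylor's formula, $\varphi_\tau$ maps this part of $K$ to within $C_\tau r_k^2$ of an ellipsoid centered at $\varphi_\tau(\xi)$, with semiaxes $\sqrt{5M}\,r_k\sigma_j(\xi)$. Choose $r_0\le1$, independent of $S$, so small that $C_\tau r_k^2\le r_{k+1}$.

Call a cube of generation $k+1$ a *successor* if it lies within $2r_{k+1}$ of this ellipsoid. Comparing volumes, the number of successors is at most

$$
e^{c_M}\prod_j\max\big(1,e^{\eta\tau}\sigma_j(\xi)\big)=e^{G(\xi)}
$$

for a suitable $c_M$.

*Step 2: a probability distribution on small cubes.* Let $\ell$ be the last generation with $r_\ell\ge S^{-1/2+\delta}$, so that $\ell\le\ln S/(2\eta\tau)$. Choose a cube of generation zero uniformly, then one of its successors uniformly, and continue for $\ell$ steps. Let $w(\mathcal C)$ be the probability of ending in the cube $\mathcal C$.

Call the chain *good* if $|x_{k+1}-\varphi_\tau(x_k)|\le r_{k+1}$ for all $k<\ell$. By (S3) and Markov's inequality, this fails with probability at most

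$$
\sum_{k<\ell}\frac{C_\tau S^{-1/2}}{r_{k+1}}\le CS^{-\delta}.
$$

Along a good chain, the cube containing $x_{k+1}$ is a successor of the cube containing $x_k$. The cube $\mathcal C_\ell$ containing $x_\ell$ therefore obeys

$$
-\ln w(\mathcal C_\ell)\le C+\sum_{k<\ell}G(x_k).\tag{S5}
$$

*Step 3: the entropy.* The von Neumann entropy is at most the Wehrl entropy [18], by concavity of $-y\ln y$. Combining this with Gibbs' inequality,

$$
\mathcal S_A\le-\int\ln\psi\,dQ\tag{S6}
$$

for every $\psi\ge0$ on the phase space of $A$ with $\int\psi\,dm_A\le1$. The choice $\psi_0=c\,S^{-d_A/2}e^{-|\alpha_A|^2}$ gives $\mathcal S_A\le\frac{d_A}2\ln S+O(1)$.

The projection $\mathcal C_A$ on $A$ of a cube of generation $\ell$ has

$$
m_A(\mathcal C_A)\le C(Sr_\ell^2)^{d_A/2}\le CS^{\delta d_A}.
$$

Hence $\psi_1=c\,S^{-\delta d_A}\sum_{\mathcal C}w(\mathcal C)\,\mathbf 1_{\mathcal C_A}$ is also admissible. Insert $\psi=(\psi_0+\psi_1)/2$ in (S6) and recall that $x_\ell$ has law $\tilde Q$.

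On good chains we use $\psi_1$ and (S5). On the other chains and outside $K$ we use $\psi_0$, and these contributions vanish as $S\to\infty$. The result is

$$
\mathcal S_A\le\frac{\ln S}{2\eta\tau}\int G\,d\tilde Q+\delta d_A\ln S+O(1).
$$

Divide by $\ln S$, and let $S\to\infty$, then $\delta\to0$, then $\tau\to\infty$. By (S4), $\limsup\mathcal S_A/\ln S\le\frac12\int D_\eta\,d\nu$. The infimum over $\eta$ gives Eq. (6). ∎

**Concentration.** Suppose the exponents are constant and $D<d_A$. Choose $\eta$ and $\zeta>0$ with $D_\eta\le d_A-3\zeta$, and take $\delta<\zeta/(2d_A)$. By (S4),

$$
\epsilon_\tau=\int\max\Big(0,\frac G{\eta\tau}-D_\eta\Big)d\nu\to0\qquad(\tau\to\infty).
$$

By Markov's inequality, $\sum_{k<\ell}G(x_k)\le\ell\eta\tau(D_\eta+\zeta)$ with probability at least $1-\epsilon_\tau/\zeta-o(1)$. For a good chain, (S5) then gives $w(\mathcal C_\ell)\ge cS^{-(d_A/2-\zeta)}$. At most $CS^{d_A/2-\zeta}$ cubes can have this much weight. The union $U$ of their projections on $A$ satisfies

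$$
m_A(U)\le CS^{(d_A-\zeta)/2},\qquad Q(U)\ge1-\epsilon_\tau/\zeta-o(1).\tag{S7}
$$

### Proof of Theorem 2

*Step 1: Eq. (8).* Let $|j\rangle$ be a common eigenbasis of $\rho$ and $\mathcal N$, with $\rho|j\rangle=p_j|j\rangle$. Put $W_{kj}=\sum_L|\langle k|L|j\rangle|^2$. The sum $\sum W_{kj}(p_j+p_k)$ is finite by SM I.

The Hamiltonian drops out of the diagonal elements of Eq. (2), which read $\sum_kW_{jk}p_k=\sum_kW_{kj}p_j$. For $\epsilon>0$ set $y_{kj}=\sqrt{(p_k+\epsilon)/(p_j+\epsilon)}$. Since $\ln(p_j+\epsilon)$ is bounded, this balance gives

$$
0=\sum_{kj}W_{kj}p_j\ln y_{kj}\le\sum_{kj}W_{kj}p_j(y_{kj}-1).
$$

Because $p_jy_{kj}\le p_j+p_k$, we may let $\epsilon\to0$ by dominated convergence. This yields $\sum W_{kj}p_j\le\sum W_{kj}\sqrt{p_jp_k}$. Therefore

$$
\sum_L\|[L,\sqrt\rho]\|_2^2=\sum_{kj}W_{kj}(\sqrt{p_j}-\sqrt{p_k})^2\le\sum_{kj}W_{kj}(p_k-p_j)=\sum_L\langle[L,L^\dagger]\rangle=\Gamma_S.
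$$

*Step 2: reduction to a classical entropy.* Draw a pair $(x,x')$ from the measure $|\langle x|\sqrt\rho|x'\rangle|^2\,dm\,dm'$, whose two marginals are $Q$. Let $Z={\rm Op}(z)$, which equals $a_i/\sqrt S$ or $S_i^+/(S+1)$. Expanding the square,

$$
\mathbb E|z-z'|^2=\|[Z,\sqrt\rho]\|_2^2+\big\langle2\,{\rm Op}(|z|^2)-Z^\dagger Z-ZZ^\dagger\big\rangle .
$$

The first term is $O(1/S)$ by Eq. (8). The second equals $1/S$ for a photon mode and is $O(1/S)$ for a spin by (S1).

Tile the complex plane with squares of side $r=S^{-1/2}$, and let $Y,Y'\in\mathbb Z^2$ label the squares containing $z,z'$. The difference $Y-Y'$ has a bounded second moment. Its Shannon entropy is therefore bounded, and $H(Y|Y')\le C$.

Given $Y'$, the variable $Y$ is the outcome of a measurement on $A$ in the state proportional to $\sqrt\rho\,{\rm Op}(\mathbf 1_{Y'})\sqrt\rho$. These states average to $\rho$. Holevo's bound [19] states that the mutual information between the label of an ensemble and a measurement outcome is at most the entropy of the average state. Applied on $A$, it gives

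$$
\mathcal S_A\ge H(Y)-H(Y|Y')\ge H(Y)-C.\tag{S8}
$$

*Step 3: spreading.* Put $u=|z|^2$ and $v=F\cdot\nabla u$. On $K$, the values of $u$ in any one square lie in an interval $I$ of length $Cr$. Choose a smooth function $\psi$ with $0\le\psi'\le1$, $\psi'=1$ on $I$, $|\psi|\le Cr$ and $|\psi''|\le C/r$.

Apply (S2) to $g=\chi v\,\psi(u)$. Since $F\cdot\nabla g=\chi v^2\psi'(u)+\psi(u)\,F\cdot\nabla(\chi v)$,

$$
\int_{K\cap\{u\in I\}}v^2\,dQ\le Cr+\frac C{Sr}\le Cr.\tag{S9}
$$

Let $B_1=K\cap\{|z|>\epsilon\}$ and $B_2=B_1\cap\{|v|>\epsilon\}$. These sets, the function $u$ and the measure $Q$ are invariant under the U(1) rotation, which rotates the phase of $z$. On $B_1$, a square subtends an angle of at most $Cr/\epsilon$.

Each square thus carries weight at most $C_\epsilon r$ within $B_1$. By (S9), it carries at most $C_\epsilon r^2$ within $B_2$. Conditioning on membership in $B_2$, in $B_1\setminus B_2$, or in neither cannot increase the entropy, so

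$$
H(Y)\ge\tfrac12\,[Q(B_1)+Q(B_2)]\ln S-C_\epsilon .
$$

Insert this in (S8), and let $S\to\infty$ and then $\epsilon\to0$. Since $v\neq0$ implies $z\ne0$, we obtain

$$
\liminf_{S\to\infty}\frac{\mathcal S_A}{\ln S}\ge\tfrac12\,[\nu(z\neq0)+\nu(v\ne0)].
$$

Along a trajectory, $v$ is analytic in time, so it vanishes either identically or only at isolated times. Invariance of $\nu$ and Fubini's theorem then give $\nu(v\ne0)=q$. ∎

## III. Subsystem thermalization

### Proof of Theorem 3

Write $\hat\Phi=(\mathcal H,\mathcal N)$, $\Phi=(H_{\rm cl},N_{\rm cl})$ and $b=(\beta,-\beta\mu)$. By the moment bounds of SM I, $\langle\hat\Phi\rangle_{\rm ss}/S\to\bar\Phi=\int\Phi\,d\nu$.

*Step 1: a bright state is not extremal.* We claim that for every unit vector $e\in\mathbb R^2$ there is a point with $e\cdot(\Phi-\bar\Phi)<0$. Otherwise $\nu$ is carried by minimizers of $e\cdot\Phi$, where the gradient of $e\cdot\Phi$ vanishes.

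If $e_1=0$, these points have $\alpha=0$. If $e_1\ne0$, they satisfy $\{|\alpha|^2,H_{\rm cl}\}=0$, because $\{|\alpha|^2,N_{\rm cl}\}=0$. Invariance of $\nu$ then gives

$$
\kappa\int|\alpha|^2d\nu=\int\{|\alpha|^2,H_{\rm cl}\}\,d\nu=0 .
$$

Both cases contradict brightness.

By compactness of the unit circle, there are $\delta>0$ and finitely many balls $B$ such that, for each $e$, one of them has $e\cdot(\Phi-\bar\Phi)\le-2\delta$ throughout. The states $\varrho_B={\rm Op}(\mathbf 1_B)/m(B)$ have operator norm at most $CS^{-2M}$. Their entropy is therefore at least $2M\ln S-C$.

*Step 2: the matched state.* Define the convex function

$$
\Psi(b)=\ln{\rm Tr}\,e^{-b\cdot\hat\Phi}+b\cdot\langle\hat\Phi\rangle_{\rm ss}.
$$

The Gibbs variational principle states that $\ln{\rm Tr}\,e^{-b\cdot\hat\Phi}\ge\mathcal S(\varrho)-b\cdot\langle\hat\Phi\rangle_\varrho$. Taking $\varrho=\varrho_B$ for the direction $e=b/|b|$ gives, at large $S$,

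$$
\Psi(b)\ge2M\ln S-C+\delta S|b|.\tag{S10}
$$

The trace is finite when the matrix $b_1h+b_2$ is positive definite, since the atom-photon coupling grows only as $\sqrt{\hat n}$. Otherwise it diverges, by the Jensen bound ${\rm Tr}\,e^{-b\cdot\hat\Phi}\ge\int e^{-Sb\cdot\Phi}dm$.

Thus $\Psi$ is lower semicontinuous, is smooth on an open domain, and grows at infinity. It attains its minimum at a point where $\nabla\Psi=0$. This is the matching condition, and there $\Psi=\mathcal S^{\rm th}_{\rm tot}$.

*Step 3: comparison with a flat state.* Let $\rho^0=e^{-\hat n/S}/Z_0$, for which $\ln Z_0=2M\ln S+O(1)$. Denote relative entropy by $\mathcal R$. Since $\langle\hat n\rangle_{\rm th}\le\langle\mathcal N\rangle_{\rm ss}\le CS$,

$$
0\le\mathcal R(\rho^{\rm th}\|\rho^0)=2M\ln S-\mathcal S^{\rm th}_{\rm tot}+O(1).
$$

Together with (S10), this gives $|b|\le C/S$ and $\mathcal R(\rho^{\rm th}\|\rho^0)\le C$. In the other direction,

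$$
\mathcal R(\rho^0\|\rho^{\rm th})=\mathcal S^{\rm th}_{\rm tot}-\mathcal S(\rho^0)+b\cdot\big(\langle\hat\Phi\rangle_0-\langle\hat\Phi\rangle_{\rm th}\big)\le C.
$$

Relative entropy does not increase under partial traces or measurements [20]. Hence

$$
0\le\mathcal R(\rho_A^{\rm th}\|\rho_A^0)=\tfrac{d_A}{2}\ln S-\mathcal S_A^{\rm th}+O(1)\le C,
$$

which completes (i). For a two-outcome measurement with $0\le E\le1$, the same monotonicity gives

$$
\langle E\rangle_{\rm th}\ln\frac1{\langle E\rangle_0}\le C,\qquad\langle E\rangle_0\ln\frac1{\langle E\rangle_{\rm th}}\le C.\tag{S11}
$$

*Step 4: the trace distance.* For (ii), take $E={\rm Op}(g)$ on $A$, where $0\le g\le1$ is a nonzero smooth bump supported where the marginal of $\nu$ vanishes. Then $\langle E\rangle_{\rm ss}\to0$. The Husimi measure of $\rho^0$ tends to a Gaussian in $\alpha$ times the uniform measure on the spheres, so $\langle E\rangle_0\ge c$. The second bound in (S11) then keeps $\langle E\rangle_{\rm th}$ away from zero, and $\liminf\mathcal T_A>0$. If $A$ contains a photon mode, such a bump exists because $\nu$ has compact support.

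For (iii), take $E={\rm Op}(\mathbf 1_U)$ with $U$ from (S7). Then

$$
\langle E\rangle_0\le\|\rho_A^0\|\,m_A(U)\le CS^{-\zeta/2}.
$$

The first bound in (S11) gives $\langle E\rangle_{\rm th}=O(1/\ln S)$, whereas $\langle E\rangle_{\rm ss}=Q(U)$. Thus $\liminf\mathcal T_A\ge1-\epsilon_\tau/\zeta$, and we let $\tau\to\infty$. ∎

### Proof of Eq. (10)

The current from the atoms to the field in cavity $i$ is

$$
I_i=\frac{i\lambda}{\sqrt{2S}}\big(a_iS_i^+-a_i^\dagger S_i^-\big).
$$

Stationarity of $\hat n$ gives $\sum_i\langle I_i\rangle=\kappa M\bar n$. From $S^\pm S^\mp\le(S+\frac12)^2$,

$$
\langle I_i^2\rangle\le\frac{\lambda^2(2S+1)^2}{4S}\,\big(2\langle a_i^\dagger a_i\rangle+1\big).
$$

In the basis of photon numbers and $S_{zi}$, every Gibbs state is real and $I_i$ is purely imaginary. The thermal distribution of $I_i$ is therefore symmetric about zero.

Let $P$ be the steady-state distribution of $I_i$, and $\bar P$ its mirror image. Both lie within total variation distance $\mathcal T_i$ of the thermal distribution, so $\sum_y|P-\bar P|\le4\mathcal T_i$. By the Cauchy-Schwarz inequality,

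$$
4\langle I_i\rangle^2=\Big[\sum_yy\,(P-\bar P)\Big]^2\le\sum_yy^2(P+\bar P)\,\sum_y|P-\bar P|\le8\,\langle I_i^2\rangle\,\mathcal T_i .
$$

Averaging over the cavities gives $\kappa^2\bar n^2\le2\,(\max_i\mathcal T_i)\,M^{-1}\sum_i\langle I_i^2\rangle$, which is the first inequality in Eq. (10).

It remains to show $\bar n>0$. If $\bar n=0$, the matrix elements of Eq. (2) between one photon and the vacuum force $S_i^-\rho=0$ for all $i$. All spins would then point down, and this state is not stationary because $\gamma_\uparrow>0$. ∎
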